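\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\GG}{\mathcal G}
\newcommand{\DG}{\mathcal D_G}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{REGULAR GENUS AND G-DEGREE OF HIGH-DIMENSIONAL TORI AND PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed PL $n$-manifolds are encoded by {\it $(n+1)$-colored graphs}, and the embeddings of these graphs into surfaces define two PL invariants, the {\it regular genus} and the {\it G-degree}. Agarwal and Basak conjectured that the $n$-torus has regular genus $1+(n+1)!\,(n-3)/8$ for every $n\ge5$.

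We disprove this conjecture for all large $n$, by a superexponential margin: the $n$-torus has a crystallization whose order and regular genus are at most $n^{3n/4}e^{O(n)}$. A corresponding bound holds for every product of manifolds of dimension at most $\sqrt n$. The main step is a new triangulation of a product of two simplices, which allows one to multiply a colored complex by an uncolored one without paying for a barycentric subdivision. We also bound the regular genus from below by Betti numbers in every dimension; for the $n$-torus this gives a bound of order $\sqrt n\,4^n$.
\end{abstract}

\section{Introduction}\label{intro}

The {\it regular genus} $\GG(M)$ of a closed PL manifold $M$, due to Gagliardi \cite{Ga}, is the higher-dimensional counterpart of the genus of a surface and of the Heegaard genus. It is the least genus of a surface into which a colored graph representing $M$ embeds regularly. Summing over all regular embeddings of a graph, instead of choosing the best one, leads to the {\it G-degree} $\DG(M)$, which comes from colored tensor models \cite{CCDG}.

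Casali and Cristofori \cite{CC} study both invariants by two complementary means. Euler characteristic relations among the residues of a graph bound its genus from below, while explicit graphs, in particular for products $M\times I$, bound the invariants from above. Their classification results concern dimension four. Here we bound the same invariants for products with many factors, as the dimension grows.

The basic example is the torus $\TT^n=(\mathbb S^1)^n$. Its regular genus is $1$ for $n=2$ and $3$ for $n=3$. For $n=4$, Basak and Casali \cite{BC} proved the lower bound $16$, and Agarwal and Basak \cite{AB} showed that it is attained. The latter authors conjectured that
\begin{equation}\label{conj}
\GG(\TT^n)\ =\ 1+\frac{(n+1)!\,(n-3)}{8}\qquad\text{for every } n\ge5 .
\end{equation}
The number $(n+1)!$ is the order of the crystallization of $\TT^n$ obtained from the staircase triangulation of $\RR^n$ (see \cite[Section 3]{AK}). The right-hand side of \eqref{conj} is the genus of a regular embedding of a graph of that order with quadrilateral regions. We know of no smaller graph for $\TT^n$ in the literature.

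In Section \ref{sec.tori} we prove the following.

\begin{thm}\label{thm.tori}
Let $n\ge100$. Then:
\begin{itemize}
\item[a.] $\TT^n$ has a crystallization of order at most $180^n\,n^{3n/4}$;
\item[b.] $\displaystyle 1+\frac{n+1}2\binom{2n-2}{n-1}-\frac12\binom{2n}{n}\ \le\ \GG(\TT^n)\ \le\ \frac{2}{n!}\,\DG(\TT^n)\ \le\ \frac{n-1}{4}\,180^n\,n^{3n/4}$;
\item[c.] the ratio of $\GG(\TT^n)$ to the right-hand side of \eqref{conj} is at most $(490\,n^{-1/4})^n$. In particular, conjecture \eqref{conj} is false for every $n\ge10^{11}$.
\end{itemize}
\end{thm}

The upper bounds are a special case of a result on arbitrary products. Suppose that manifolds of dimensions $d_1,\dots,d_m$ are represented by graphs of orders $2p_1,\dots,2p_m$, and let $n=\sum d_i$. The classical construction of Gagliardi and Grasselli \cite{GG}, based on staircase triangulations, represents their product by a graph of order $\frac{n!}{d_1!\cdots d_m!}\prod_i 2p_i$. If the $d_i$ are bounded, the coefficient is $n^ne^{-O(n)}$. We lower the exponent from $n$ to $3n/4$.

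\begin{thm}\label{thm.products}
Let $M=M_1\times\dots\times M_m$ have dimension $n\ge100$, where $M_i$ is a closed PL manifold of dimension $1\le d_i\le\sqrt n$, represented by a colored graph of order $2p_i$. Then $M$ has a crystallization of order at most
$$N\ =\ 90^n\,n^{3n/4}\prod_{i=1}^m 2p_i,$$
and \ $\GG(M)\le\frac2{n!}\,\DG(M)\le\frac{n-1}4\,N$.
\end{thm}

Saving simplices in a product is a classical theme for triangulations without colors. Haiman \cite{Ha} triangulated the $n$-cube with $O(c^nn!)$ simplices for some $c<1$, and Orden and Santos \cite{OS} reached $c=0.816$. Such results do not transfer directly to colored graphs. These require the vertices of the triangulation to be properly labeled by exactly $n+1$ colors, and the usual way to achieve this, barycentric subdivision, multiplies the size by $(n+1)!$.

Our main contribution, Proposition \ref{prop.product}, removes this obstacle. It shows that the product of a colored $L$-dimensional complex and an uncolored $k$-dimensional one can be colored at a cost only exponential in $k$, when $L$ is of order $k^2$. We borrow from \cite{Ha,OS} the scheme of adding a few dimensions at a time, and from \cite{OS} the device of dividing the vertices of a large simplex into blocks. The uncolored factors come from a random lifting (Lemma \ref{lem.random}). That lemma is only a tool here and no priority is claimed for it; we include its proof.

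The lower bound in Theorem \ref{thm.tori} comes from Section \ref{sec.comb}, where relations of the kind used in \cite{CC} are gathered into one identity valid in all dimensions.

\section{Preliminaries}\label{prelim}

We work in the PL category, and manifolds are closed and connected. For the standard facts recalled below, see \cite{FGG} and \cite[Section 2]{CC}.

\begin{defn}
A {\it $(d+1)$-colored graph} ($d\ge1$) is a finite connected multigraph $\Gamma$ without loops, with edges colored by $\Delta_d=\{0,\dots,d\}$ so that every vertex meets exactly one edge of each color. Its {\it order} is its number of vertices, denoted by $2p$.
\end{defn}

For $\mathcal B\subseteq\Delta_d$, the components of the spanning subgraph formed by the edges with colors in $\mathcal B$ are the {\it $\mathcal B$-residues}; let $g_{\mathcal B}$ be their number.

The pseudocomplex $K(\Gamma)$ has one copy of the $d$-simplex, with vertices labeled by $\Delta_d$, for each vertex of $\Gamma$. An edge of color $c$ glues two copies, by the identity, along their facets opposite to $c$. The simplices of $K(\Gamma)$ with label set $T$ correspond bijectively to the $(\Delta_d-T)$-residues. The graph {\it represents} $M$ if $|K(\Gamma)|\cong M$. Conversely, if a pseudocomplex triangulates a $d$-manifold and has a vertex labeling by $\Delta_d$ that is injective on each simplex, then its dual graph represents that manifold.

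A graph representing $M$ is a {\it crystallization} if $K(\Gamma)$ has exactly $d+1$ vertices. Eliminating $1$-dipoles turns any graph representing $M$ into a crystallization, without increasing the order.

\begin{prop}[\cite{Ga}]
Let $d\ge2$. For each cyclic permutation $\e=(\e_0,\dots,\e_d)$ of $\Delta_d$, the graph $\Gamma$ embeds into a closed surface so that the regions are bounded by the $\{\e_j,\e_{j+1}\}$-colored cycles. The genus $\rho_\e(\Gamma)$ of the surface (half the genus, in the non-orientable case) satisfies
\begin{equation}\label{genus}
2-2\rho_\e(\Gamma)=\sum_{j\in\mathbb Z_{d+1}}g_{\{\e_j,\e_{j+1}\}}+(1-d)p .
\end{equation}
\end{prop}

\begin{defn}
The {\it regular genus} $\GG(M)$ and the {\it G-degree} $\DG(M)$ are the minima, over all graphs $\Gamma$ representing $M$, of $\min_\e\rho_\e(\Gamma)$ and of $\sum_\e\rho_\e(\Gamma)$ respectively. Here $\e$ ranges over the $d!/2$ cyclic permutations up to inversion.
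\end{defn}

The sum in \eqref{genus} is at least $2$. So, if a graph of order $2p$ represents $M$, then
\begin{equation}\label{order}
\GG(M)\ \le\ \frac2{d!}\,\DG(M)\ \le\ \frac{d-1}4\cdot 2p .
\end{equation}

\begin{defn}
A {\it triangulation} of a convex $d$-polytope $Q$ is a geometric simplicial complex with union $Q$; its vertices need not be vertices of $Q$. Its {\it size} is its number of $d$-simplices. It is {\it colored} if its vertices are labeled by $d+1$ colors so that adjacent vertices have different colors.
\end{defn}

\section{Combinatorial properties of graphs representing closed $d$-manifolds}\label{sec.comb}

Let $\Gamma$ represent a $d$-manifold $M$, with $d\ge2$. For $S\subseteq\Delta_d$ put
$$h_S=\sum_{T\subseteq S}(-1)^{|S|-|T|}\,g_{\Delta_d-T}.$$
These are Stanley's flag $h$-numbers \cite{St} of $K(\Gamma)$. Let $c_\e(S)$ be the number of indices $j\in\mathbb Z_{d+1}$ with $\e_j\notin S$ and $\e_{j+1}\in S$.

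\begin{lemma}\label{lem.flag}
For every cyclic permutation $\e$,
$$2\rho_\e(\Gamma)-2=\sum_{S\subseteq\Delta_d}\big(c_\e(S)-1\big)\,h_S.$$
\end{lemma}

\begin{proof}
M\"obius inversion gives $g_{\Delta_d-T}=\sum_{S\subseteq T}h_S$. Hence $2p=g_\emptyset=\sum_Sh_S$. Moreover, $p-g_{\{\e_j,\e_{j+1}\}}=g_{\{\e_j\}}-g_{\{\e_j,\e_{j+1}\}}$ is the sum of the $h_S$ with $\e_j\notin S$ and $\e_{j+1}\in S$. It remains to write the right-hand side of \eqref{genus} as $2p-\sum_j\big(p-g_{\{\e_j,\e_{j+1}\}}\big)$.
\end{proof}

\begin{prop}\label{prop.betti}
Let $\beta_i$ be the Betti numbers of $M$ with coefficients in $\mathbb Z_2$. Then
$$2\,\GG(M)-2\ \ge\ \sum_{i=0}^d\left[(d+1)\binom{d-2}{i-1}-\binom di\right]\beta_i .$$
\end{prop}

\begin{proof}
Let $S\subseteq\Delta_d$ have $s\ge1$ elements, and let $K_S$ be the subcomplex of $K(\Gamma)$ formed by the simplices with labels in $S$. By definition, $h_S=(-1)^{s-1}(\chi(K_S)-1)$.

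Suppose that $s\le d$. The complement of the $(d-s)$-dimensional complex $K_{\Delta_d-S}$ deformation retracts onto $K_S$. By duality,
$$H_i(M,K_S;\mathbb Z_2)\cong H^{d-i}(K_{\Delta_d-S};\mathbb Z_2)=0\qquad\text{for } i<s.$$
So $K_S$ has the same Betti numbers as $M$ in degrees below $s-1$, and its top Betti number is at least $\beta_{s-1}$. Therefore
$$h_S\ \ge\ \sum_{i=1}^{s-1}(-1)^{s-1-i}\beta_i .$$
For $s=d+1$ this holds with equality, since $K_S=K(\Gamma)$.

We have $c_\e(S)\ge1$ unless $S=\emptyset$ or $S=\Delta_d$. The empty set contributes $-1=-\beta_0$ to Lemma \ref{lem.flag}. The coefficients $c_\e(S)-1$ of the sets with $s$ elements add up to $(d+1)\binom{d-1}{s-1}-\binom{d+1}s$. Thus
$$2\rho_\e(\Gamma)-2\ \ge\ -\beta_0+\sum_{i=1}^d\beta_i\sum_{s=i+1}^{d+1}(-1)^{s-1-i}\left[(d+1)\binom{d-1}{s-1}-\binom{d+1}s\right].$$
By Pascal's rule the inner sum telescopes to $(d+1)\binom{d-2}{i-1}-\binom di$.
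\end{proof}

\begin{rem}
For $d=4$ the inequality reads $\GG(M)\ge2\chi(M)-4+5\beta_1$, the homological form of the bound in \cite{BC}. For $\mathbb{RP}^d$ it gives $1+(d-3)2^{d-3}$, which is the known value of the regular genus (see \cite{AB} and its references). Betti number bounds for ordinary $h$-numbers go back to Novik and Swartz \cite{NS}.
\end{rem}

\section{Coloring products of two simplices}\label{sec.simplices}

Fix a totally ordered set $V$ with $k+1$ elements, where $k\ge1$. Fix also a set $W$ with $L+1$ elements, divided into non-empty {\it blocks}
$$W_t=\{(t,1),\dots,(t,\ell_t)\},\qquad t=1,\dots,b,$$
and ordered lexicographically. Let $\Delta^V\subset\RR^V$ and $\Delta^W\subset\RR^W$ be the standard simplices. The cone over $\Delta^V\times\Delta^W$ is
$$C=\Big\{(x,y)\in\RR_{\ge0}^V\times\RR_{\ge0}^W\ :\ \sum_vx_v=\sum_wy_w\Big\}.$$
For $A\subseteq V$ we write $x(A)=\sum_{v\in A}x_v$, and similarly for $y$.

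\subsection{The triangulation}

\begin{defn}\label{def.nodes}
A {\it node} is a triple $\alpha=(t,j,A)$ with $(t,j)\in W$ and $\emptyset\ne A\subseteq V$. We say that it belongs to block $t$, and call $A$ its {\it set}. It defines the point
$$z_\alpha=\big(\mathbf 1_A/|A|,\ e_{(t,j)}\big)\in\Delta^V\times\Delta^W.$$
The node is {\it short} if $|A|\le j$, and {\it long} otherwise. The {\it head} of a long node consists of the first $j$ elements of $A$.

For distinct nodes $\alpha=(t,j,A)$ and $\alpha'=(t',j',A')$, write $\alpha\prec\alpha'$ if one of the following holds:
\begin{itemize}
\item[(i)] $t=t'$, $j\le j'$ and $A\supseteq A'$;
\item[(ii)] $t<t'$, $\alpha$ is short, and $\max A\le\min A'$;
\item[(iii)] $t<t'$, $\alpha$ is long, and $A'$ is a subset of $A$ disjoint from the head of $\alpha$.
\end{itemize}
A set of nodes is {\it admissible} if any two of its elements are comparable under $\prec$.
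\end{defn}

If $\alpha\prec\alpha'$, then $(t,j,-|A|)$ precedes $(t',j',-|A'|)$ lexicographically. So an admissible set is totally ordered by $\prec$. A {\it representation} of $z\in C$ is an expression $z=\sum c_\alpha z_\alpha$, with $\alpha$ ranging over an admissible set and all $c_\alpha>0$. The point $0$ has only the empty representation.

\begin{lemma}\label{lem.unique}
Every $z\in C$ has exactly one representation.
\end{lemma}

\begin{proof}
For $z=(x,y)\ne0$, let $(t,j)$ be the first element of $\supp y$, and put $Y=y(W_t)$ and $R=\supp x$. Let $F$ be the shortest initial segment of $R$ with $x(F)\ge Y$. Define the node
$$\lambda(z)=\begin{cases}(t,j,F)&\text{if }|F|\le j,\\ (t,j,R)&\text{if }|F|>j.\end{cases}$$

{\it Uniqueness.} We claim that the first node of any representation of $z$ is $\lambda(z)$. That node has the form $\alpha=(t,j,A)$. Write $x=x'+x''$, where $x'$ comes from the nodes of block $t$ and $x''$ from the later blocks. Then $x'(V)=Y$, and $\supp x'=A$ by (i).

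If $\alpha$ is short, then by (ii) $x''$ is supported on elements $\ge\max A$. So $A$ is an initial segment of $R$, with $x(A)\ge Y$ and $x(A-\{\max A\})<Y$. Hence $F=A$ and $\lambda(z)=\alpha$.

If $\alpha$ is long, with head $P$, then (iii) gives $R=A$ and $x''(P)=0$. So $x(P)=x'(P)<Y$. Hence $|F|>j$, and again $\lambda(z)=\alpha$.

Now take two representations of $z$, in which $\alpha=\lambda(z)$ has coefficients $c\le c'$. Subtracting $cz_\alpha$ gives two representations of one point, and the first does not involve $\alpha$. If $c<c'$, the second begins with $\alpha$, contradicting the claim. So $c=c'$, and we conclude by induction on the number of nodes.

\smallskip
{\it Existence.} We use induction on $|\supp x|+|\supp y|$, treating Case 1 before Case 2 for each value.

{\it Case 1: $|F|\le j$.} Write $x=x'+x''$ with $x',x''\ge0$, where $\supp x'=F$, $x'(V)=Y$, and $x''$ is supported on elements $\ge\max F$. Write $y=y'+y''$, where $y'$ is the part of $y$ on $W_t$.

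Decompose $(x',y')$ greedily. If the current remainder has $x$-support $A$ and its $y$-support begins at $(t,j')$, subtract the largest multiple of $z_{(t,j',A)}$ that leaves it in $C$. Each step shrinks the support, so we reach $0$. The nodes used are pairwise comparable by (i). They are short, because $|A|\le|F|\le j\le j'$.

By induction $(x'',y'')$ has a representation. Its nodes belong to later blocks and have sets contained in $\supp x''$. By (ii), the two representations together form a representation of $z$.

{\it Case 2: $|F|>j$.} The node $\alpha=(t,j,R)$ is long. Let $P$ be its head, and consider the linear function
$$\varphi(\bar x,\bar y)=\bar y(W_t)-\bar x(P).$$
Then $\varphi(z)>0$ and $\varphi(z_\alpha)=1-j/|R|>0$. Let $c>0$ be the largest number such that $z'=z-cz_\alpha$ lies in $C$ and $\varphi(z')\ge0$. Either $z'$ has smaller support than $z$, or it has the same support and $\varphi(z')=0$; in the latter event $z'$ falls under Case 1. So $z'$ has a representation. It suffices to prove that each node $\alpha'\ne\alpha$ in it satisfies $\alpha\prec\alpha'$.

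All these nodes have sets contained in $R$ and indices at least $(t,j)$. This settles the nodes of block $t$, by (i). For a node $\alpha'$ of a later block we must show that its set avoids $P$. Suppose that it contains some $v\in P$, so that $\varphi(z_{\alpha'})<0$. Since $\varphi(z')\ge0$, the representation contains a node $\gamma$ with $\varphi(z_\gamma)>0$. Necessarily $\gamma=(t,j',B)$ with $j'\ge j$ and $B\not\subseteq P$, and $\gamma\prec\alpha'$.
\begin{itemize}
\item If $\gamma$ is short, then $\max B\le v$ by (ii). Since $P$ is an initial segment of $R\supseteq B$, we get $B\subseteq P$, a contradiction.
\item If $\gamma$ is long, then $v\in B$ by (iii). At most $j\le j'$ elements of $R$ are $\le v$, so $v$ lies in the head of $\gamma$. This contradicts (iii).\qedhere
\end{itemize}
\end{proof}

By uniqueness, the points $z_\alpha$ of an admissible set are linearly independent. Subsets of admissible sets are admissible, and by Lemma \ref{lem.unique} the relative interiors of the corresponding simplices partition $\Delta^V\times\Delta^W$. These simplices therefore form a triangulation, which we denote by $\mathcal T$.

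\subsection{Colors and size}

We use the $L+1+k$ colors of the disjoint union $W\sqcup\{1,\dots,k\}$. A node $(t,j,A)$ receives the color
\begin{equation}\label{colors}
(t,\,j-|A|+1)\in W_t\quad\text{if it is short},\qquad\quad |A|-j\in\{1,\dots,k\}\quad\text{if it is long}.
\end{equation}
Thus each block has its own colors for short nodes, while all blocks share the colors for long nodes.

\begin{lemma}\label{lem.colors}
With the labeling \eqref{colors}, $\mathcal T$ is a colored triangulation.
\end{lemma}

\begin{proof}
Let $(t,j,A)\prec(t',j',A')$. A short node and a long node always have different colors. If $t=t'$, then $j-|A|<j'-|A'|$, so the colors differ. If $t<t'$ and both nodes are short, their colors lie in different blocks. If $t<t'$ and both are long, then (iii) gives $|A'|-j'<|A'|\le|A|-j$.
\end{proof}

\begin{lemma}\label{lem.size}
Suppose that $\ell_t\le\ell$ for all $t$, and that $k+1\le2\ell$. Then $\mathcal T$ has size at most
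$$\binom{k+b-1}{k}(4\ell)^k.$$
\end{lemma}

\begin{proof}
Consider a maximal simplex of $\mathcal T$. It has $k+L+1$ nodes, so each color occurs exactly once. Within a block, $j-|A|$ increases strictly; in particular, long nodes precede short ones. When $j-|A|$ increases by exactly one, the next node is obtained by one {\it step}: either $j$ is raised by one, or one element is deleted from $A$.

Let $R_t$ be the union of the sets of the nodes in blocks $t,\dots,b$. Since the simplex has full dimension, $R_1=V$. Long nodes in blocks $\ge t$ have colors at most $|R_t|-1$. By (iii), long nodes in blocks $<t$ have colors at least $|R_t|$. Hence the long nodes of block $t$ carry, in order, exactly the colors
$$|R_t|-1,\ |R_t|-2,\ \dots,\ |R_{t+1}|,$$
where $|R_{b+1}|$ is to be read as $1$. Let $\nu_t$ be their number. Then $\nu_1+\dots+\nu_b=k$, so there are at most $\binom{k+b-1}k$ sequences $(\nu_t)$.

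It now suffices to prove the following claim: given $R_t$ and $\nu_t$, there are at most $(4\ell)^{\nu_t}$ possibilities for the nodes of block $t$, and if $t<b$ each of them determines $R_{t+1}$.

Suppose that $\nu_t=0$. If $t<b$, then $R_{t+1}=R_t$, and by (ii) every node of block $t$ has set $\{\min R_t\}$. If $t=b$, the same is true because $|R_b|=1$. The nodes are then determined by their colors.

Suppose that $\nu_t\ge1$. The first long node has color $|R_t|-1$, so it is $(t,1,R_t)$. The remaining long nodes are obtained from it by $\nu_t-1$ steps. Let $(t,j,A)$ be the last one; then $j-1$ of those steps were raises. If $t<b$, then $|A|-j=|R_{t+1}|$, so by (iii) $R_{t+1}$ is $A$ minus its head, and is determined.

Let $P^+$ consist of the first $j+1$ elements of $A$. The first short node has color $(t,1)$, so it is $(t,|F|,F)$ for some $F\subseteq A$ with $|F|\ge j$. Moreover $F\subseteq P^+$. For $t<b$ this follows from (ii), as $\min R_{t+1}=\max P^+$; for $t=b$ it holds because $|A|=j+1$. So either $F=P^+$, or $F$ is one of the $j+1$ subsets of $P^+$ with $j$ elements.

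The short nodes are obtained from the first one by $\ell_t-1$ steps. The last has color $(t,\ell_t)$, so its set is a singleton. If $|F|=c+1$, exactly $c$ of the steps are deletions, which leaves at most
$$\binom{\ell_t-1}{c}(c+1)!\ \le\ (c+1)\,\ell^{c}$$
possibilities. Since $j\le\ell$ and $j+1\le2^j$, the number of choices for all the short nodes is at most
$$(j+1)\,\ell^j+(j+1)\,j\,\ell^{j-1}\ \le\ 2(j+1)\,\ell^j\ \le\ 4\ell\,(2\ell)^{j-1}.$$

Finally we sum over the $\nu_t-1$ steps among the long nodes. Each raise contributes a factor $2\ell$ to the last expression, and each deletion can be made in at most $k+1$ ways. The total is at most $4\ell\,(2\ell+k+1)^{\nu_t-1}\le(4\ell)^{\nu_t}$.
\end{proof}

\begin{rem}
The $k+1$ choices for a deletion are the source of the factorial cost of a barycentric subdivision. In $\mathcal T$ they are only added to the term $2\ell$, so they are harmless once the blocks have about $k$ elements.
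\end{rem}

\begin{prop}\label{prop.product}
Let $Q'$ be an $L$-polytope with a colored triangulation of size $N'$. Let $Q''$ be a $k$-polytope, $k\ge1$, with an arbitrary triangulation of size $N''$. Let $\ell$ be an integer with $k+1\le2\ell$, and put $b=\lceil(L+1)/\ell\rceil$. Then $Q''\times Q'$ has a colored triangulation of size at most
$$\binom{k+b-1}{k}(4\ell)^k\,N'N''.$$
\end{prop}

\begin{proof}
Let $W$ be the set of colors of the triangulation of $Q'$, divided into $b$ non-empty blocks with at most $\ell$ elements each. Totally order the vertices of the triangulation of $Q''$. For maximal simplices $\sigma$ of $Q''$ and $\tau$ of $Q'$, the order and the colors identify $\sigma\times\tau$ with $\Delta^V\times\Delta^W$. Triangulate this product by $\mathcal T$.

The point of a node $(t,j,A)$ lies in a face $\sigma_0\times\tau_0$ exactly when $A$ spans a face of $\sigma_0$ and $(t,j)$ is a color of $\tau_0$. Both the relation $\prec$ and the labeling \eqref{colors} depend only on the indices $(t,j)$ and on the sets $A$ with their order. Hence the triangulations and their colors agree on common faces. Lemmas \ref{lem.colors} and \ref{lem.size} complete the proof.
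\end{proof}

\section{Representing products of manifolds}\label{sec.products}

We first supply the uncolored factor. The argument combines the usual construction of regular triangulations by lifting \cite{DRS} with the classical fact that Gumbel noise turns a minimization into a Gibbs distribution. The resulting integral is analogous to the formulas for the expected number of real zeros of a random system in \cite{EK}.

\begin{lemma}\label{lem.random}
A product of simplices of total dimension $k\ge1$ has a triangulation of size at most $\pi^k\sqrt{k!}$.
\end{lemma}

\begin{proof}
Realize each $d$-dimensional factor as the convex hull of $0,e_1,\dots,e_d$, and let $X\subset\RR^k$ be the vertex set of the product. Give the points $v\in X$ independent random heights $H_v$ with $\mathbb P(H_v>u)=\exp(-e^u)$; their density is $e^u\exp(-e^u)$. Almost surely the lower faces of the convex hull of the points $(v,H_v)$ are simplices, and they project to a triangulation.

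For $\xi\in\RR^k$ put
$$Z(\xi)=\sum_{v\in X}e^{\langle\xi,v\rangle},\qquad \mu_\xi(v)=e^{\langle\xi,v\rangle}/Z(\xi).$$
For $S\subseteq X$ with $|S|=k+1$, let $D_S$ be the absolute value of the determinant with rows $(1,v)$, $v\in S$. If $D_S\ne0$, then $S$ spans a simplex of the triangulation exactly when the affine function $u+\langle\xi,\cdot\rangle$ agreeing with the heights on $S$ lies below all the other heights. The change of variables from $(u,\xi)$ to $(H_v)_{v\in S}$ has Jacobian $D_S$. So the probability of this event is
$$D_S\iint\Big(\prod_{v\in S}e^{u+\langle\xi,v\rangle}\Big)\exp\big(-e^uZ(\xi)\big)\,du\,d\xi\ =\ k!\,D_S\int\prod_{v\in S}\mu_\xi(v)\,d\xi .$$

Let $\Sigma(\xi)$ be the covariance matrix of the probability measure $\mu_\xi$. We have
$$\sum_S\prod_{v\in S}\mu_\xi(v)\le\frac1{(k+1)!},\qquad\qquad\sum_SD_S^2\prod_{v\in S}\mu_\xi(v)=\det\Sigma(\xi).$$
The equality is the Cauchy--Binet formula for the matrix $\sum_v\mu_\xi(v)(1,v)^{\mathsf T}(1,v)$. By the Cauchy--Schwarz inequality, the expected size is at most
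$$\frac{k!}{\sqrt{(k+1)!}}\int\sqrt{\det\Sigma(\xi)}\,d\xi .$$

Under $\mu_\xi$ the factors are independent, so the integral splits into one integral for each factor. Consider a factor of dimension $d$, whose vertices have probabilities $q_0,\dots,q_d$. Its covariance matrix has determinant $q_0q_1\cdots q_d$. This matrix is also the Jacobian matrix of the diffeomorphism $\xi\mapsto(q_1,\dots,q_d)$ from $\RR^d$ onto the open simplex. The factor therefore contributes
$$\int(q_0q_1\cdots q_d)^{-1/2}\,dq_1\cdots dq_d\ \le\ \pi\,2^{d-1}\ \le\ \pi^d.$$
Here we integrate first in $q_d$, using $\int_0^a(q(a-q))^{-1/2}dq=\pi$, and then use $\int_0^1q^{-1/2}dq=2$ for the other variables. So the expected size is at most $\pi^k\sqrt{k!}$, and some choice of heights does as well.
\end{proof}

\begin{prop}\label{prop.polytope}
Let $Q$ be a product of simplices of total dimension $n\ge100$, each of dimension at most $\sqrt n$. Then $Q$ has a colored triangulation of size at most $90^n\,n^{3n/4}$.
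\end{prop}

\begin{proof}
Put $r=\lceil\sqrt n\,\rceil$ and $\ell=r+1$. Collect the factors greedily into groups, closing a group as soon as its dimension reaches $r$. Every group has dimension at most $2r$, and all but at most one have dimension at least $r$. List the exceptional group, if any, first.

Start from a point and multiply by the groups one after another, using Proposition \ref{prop.product} with the triangulations of Lemma \ref{lem.random}. Consider a step in which a group of dimension $k$ is added to a polytope of dimension $L$. Then $k+1\le2\ell$. Since $L+1\le n\le r^2$, we also have $b\le r$. In the first step $b=1$, and in the later ones $b\le r\le k$. In both cases $\binom{k+b-1}k\le4^k$. So the step multiplies the size by at most
$$(16\ell)^k\,\pi^k\sqrt{k!}\ \le\ \big(16\pi\,(r+1)\sqrt{2r}\,\big)^k .$$
For $n\ge100$ we have $r\le1.1\sqrt n$ and $r+1\le1.2\sqrt n$. Since $16\pi\cdot1.2\cdot\sqrt{2.2}<90$, the factor is at most $(90\,n^{3/4})^k$. The dimensions $k$ add up to $n$, and the bound follows.
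\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.products}]
Let $\Gamma_i$ be the given graph for $M_i$, and let $Q$ be the product of the labeled simplices of dimensions $d_1,\dots,d_m$. The cell complex $K(\Gamma_1)\times\dots\times K(\Gamma_m)$ consists of $\prod_i2p_i$ embedded copies of $Q$. Every facet of a copy is glued, by the identity, to the same facet of another copy.

Subdivide all the copies by one and the same colored triangulation, given by Proposition \ref{prop.polytope}. The subdivisions and their colors match along the glued facets. We obtain a pseudocomplex that triangulates $M$, has at most $N$ maximal simplices, and is properly labeled by $n+1$ colors. Its dual graph represents $M$ and has order at most $N$. Eliminating $1$-dipoles gives the required crystallization, and \eqref{order} gives the bounds on the two invariants.
\end{proof}

\section{Regular genus and G-degree of tori}\label{sec.tori}

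\begin{proof}[Proof of Theorem \ref{thm.tori}]
The circle is represented by the $2$-colored graph of order two. Theorem \ref{thm.products}, applied to $n$ circles, gives statement (a) and the last two inequalities of (b).

The Betti numbers of $\TT^n$ are $\beta_i=\binom ni$. By Vandermonde's identity,
$$\sum_i\binom{n-2}{i-1}\binom ni=\binom{2n-2}{n-1},\qquad\sum_i\binom ni^2=\binom{2n}n .$$
So the first inequality of (b) follows from Proposition \ref{prop.betti}.

Since $n!\ge(n/e)^n$, the right-hand side of \eqref{conj} exceeds $\frac18(n+1)(n-3)(n/e)^n$. By (b), the ratio in (c) is therefore at most
$$\frac{2(n-1)}{(n+1)(n-3)}\left(\frac{180\,e}{n^{1/4}}\right)^{n}\ \le\ \left(\frac{490}{n^{1/4}}\right)^{n}.$$
As $490^4<10^{11}$, this is less than $1$ for every $n\ge10^{11}$.
\end{proof}

\begin{rem}
The lower bound in Theorem \ref{thm.tori}(b) holds for every $n\ge2$. For $n=2,3,4$ it equals $1$, $3$, $16$, the exact values. For $n=5$ it equals $85$, whereas \eqref{conj} predicts $181$. We have not optimized the constants, and we do not determine the least dimension in which \eqref{conj} fails.
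\end{rem}

\begin{rem}
The exact growth of $\GG(\TT^n)$ also remains open. By Hadamard's inequality, a simplex contained in $[0,1]^n$ has volume at most $(n+1)^{(n+1)/2}/(2^nn!)$ (see \cite{OS}). Hence the exponent $3/4$ in Proposition \ref{prop.polytope} cannot be replaced by a number smaller than $1/2$. This argument applies only to geometric triangulations of the cube, and not to arbitrary graphs representing the torus.
\end{rem}

\end{document}
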